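\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\pn}{\operatorname{pn}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{D}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal path decompositions throughout the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum number of paths that partition the edges of a
random graph, at every density. With probability tending to one, every
graph $G$ in the random graph process on $n$ vertices needs exactly
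\[
\max\bigl\{\odd(G)/2+2c_0(G)+c_1(G),\ \lceil\Delta(G)/2\rceil,\
\lceil e(G)/(n-1)\rceil\bigr\}
\]
paths. Here $\odd(G)$ counts the vertices of odd degree, and $c_i(G)$
counts the cycles with exactly $i$ vertices of degree at least three.
This extends theorems of Glock, K\"uhn and Osthus and of Lin and Yang.
In particular, the condition $np/\log n\to\infty$ in the latter can be
replaced by $np\to\infty$, but not by $np\ge C$ for any constant $C$.
\end{abstract}

\section{Introduction}

Partitioning the edges of a graph into few paths is an old problem, and
the exact answer is known for only a few classes of graphs.

The \emph{path number} $\pn(G)$ is the least number of paths whose edge
sets partition $E(G)$. Let $G$ have $n\ge2$ vertices, $e(G)$ edges and
$\odd(G)$ vertices of odd degree. Parity gives $\pn(G)\ge\odd(G)/2$.
A path has at most two edges at a vertex and at most $n-1$ edges in all,
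which gives two more lower bounds. A further obstruction occurs in sparse
graphs. Call a vertex of degree at least three a \emph{branch vertex},
and let $c_i(G)$ be the number of cycles containing exactly $i$ branch
vertices. Cycles with at most one branch vertex force paths to end at
vertices of degree two. Altogether (see Lemma~\ref{lem:lower}), $\pn(G)$
is at least
\[
f(G):=\max\left\{\frac{\odd(G)}2+2c_0(G)+c_1(G),\
\left\lceil\frac{\Delta(G)}2\right\rceil,\
\left\lceil\frac{e(G)}{n-1}\right\rceil\right\}.
\]

Gallai's conjecture, which is still open, asserts that
$\pn(G)\le\lceil n/2\rceil$ whenever $G$ is connected.
Lov\'asz~\cite{Lov} showed that $\lfloor n/2\rfloor$ paths and cycles
always suffice, so $\pn(G)=n/2$ if all degrees are odd. Masa\v r\'ik,
W{\l}odarczyk and Y{\i}ld{\i}z~\cite{MWY} found the path number of every
graph of maximum degree three, and the term $c_1(G)$ already appears in
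their formula. The related conjecture of Erd\H os and Gallai on
decompositions into cycles and edges was recently proved in~\cite{Kim}
and~\cite{OpenAI}.

Conlon, Fox and Sudakov~\cite{CFS} and Kor\'andi, Krivelevich and
Sudakov~\cite{KKS} studied decompositions of $G\sim G(n,p)$ into cycles and
edges. The path number has been determined in two ranges, in each case with
high probability (whp), meaning with probability tending to one. For fixed
$p\in(0,1)$, Glock, K\"uhn and Osthus~\cite{GKO} proved that
$\pn(G)=\max\{\odd(G)/2,\lceil\Delta(G)/2\rceil\}$. Lin and
Yang~\cite{LY} proved that $\pn(G)=\odd(G)/2$ when $p=o(1)$ and
$np/\log n\to\infty$, as conjectured in~\cite{GKO}. These results do not
cover $np=O(\log n)$ or $p\to1$, and each concerns one density at a time.

We remove all of these restrictions. Put $N=\binom n2$. The \emph{random
graph process} $G_0\subset G_1\subset\dots\subset G_N$ adds the edges of
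$K_n$ one by one in a uniformly random order.

\begin{theorem}\label{thm:main}
Whp, $\pn(G_m)=f(G_m)$ for all $m\in\{0,\dots,N\}$ simultaneously.
In particular, for every $p=p(n)\in[0,1]$, whp $G\sim G(n,p)$ satisfies
$\pn(G)=f(G)$.
\end{theorem}

No term of $f$ can be omitted. The second is the largest for fixed
$p\in(1/2,1)$, and the third is the largest for $K_n$ with $n$ odd.
The first leads to the following corollary, whose second part shows that
the hypothesis $np\to\infty$ in its first part is needed.

\begin{corollary}\label{cor:main}
Let $G\sim G(n,p)$.
\begin{enumerate}
\item[\rm(i)] If $np\to\infty$ and $p\le1/2-\varepsilon$ for a fixed
$\varepsilon>0$, then whp $\pn(G)=\odd(G)/2$.
\item[\rm(ii)] If $np\to a\in(0,\infty)$, then $\pn(G)-\odd(G)/2$
converges in distribution to $2Y_0+Y_1$, where $Y_0,Y_1$ are independent
Poisson variables with means
\[
\sum_{k\ge3}\frac{(ae^{-a})^k}{2k}\qquad\text{and}\qquad
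\frac{e^a-1}2\sum_{k\ge3}(ae^{-a})^k .
\]
\end{enumerate}
\end{corollary}

Part of the proof is a deterministic result. We say that an $n$-vertex
graph $G$ is \emph{$(d,\eta)$-pseudorandom} if all its degrees lie between
$(1-\eta)d$ and $(1+\eta)d$, and its adjacency matrix satisfies
$\|A_G-(d/n)\one\one^{\mathsf T}\|\le\eta d$ in the spectral norm.

\begin{theorem}\label{thm:pseudo}
Fix $c>0$. Let $G$ be $(d,o(1))$-pseudorandom with $d\ge\log^8n$. If
$\odd(G)\ge\max\{cn,\Delta(G)\}$ and $n$ is sufficiently large, then
$\pn(G)=\odd(G)/2$.
\end{theorem}

The condition $\odd(G)\ge\Delta(G)$ is necessary for the conclusion. The
key lemma of~\cite{LY} allows smaller degrees, but it requires $d^3=o(n)$
and a bound on common neighborhoods.

The proof uses three arguments. For average degree up to a power of
$\log n$, we follow~\cite{LY} in pairing the edges at each vertex at random
and applying the local lemma. Degree concentration and expansion are not
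available here. Instead, we treat cycles with few branch vertices
separately and use the fact that they are far apart. For larger sublinear
degree, we repeatedly cover most of the graph by paths with prescribed
ends, until the key lemma of~\cite{LY} applies. Joining paths through
reserved edges is an idea from~\cite{CFS,KKS,BM}, and choosing the
connections by random walks and the local lemma goes back to Broder, Frieze
and Upfal~\cite{BFU}. For linear degree, we follow~\cite{GKO} in adding a
vertex and using the Hamilton decomposition theorem of K\"uhn and
Osthus~\cite{KO}. An extra step handles nearly complete graphs, where a
vertex may have to be an end of many paths.

Section~\ref{sec:prelim} contains the tools. The three arguments occupy
Sections~\ref{sec:sparse}, \ref{sec:middle} and~\ref{sec:dense}, and
Section~\ref{sec:main} combines them.

\section{Preliminaries}\label{sec:prelim}

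Graphs are finite and simple, and logarithms are natural unless a base is
shown. We write $D(G)$ for the set of vertices of odd degree, $d_G(v,U)$
for the number of neighbors of $v$ in $U$, and $\Delta_2(G)$ for the
maximum number of common neighbors of two distinct vertices. We call $G$
\emph{even} if $D(G)=\varnothing$. The graph $G-F$ is obtained by deleting
the edges of $F$. A statement involving asymptotic notation refers to a
sequence of graphs with $n\to\infty$, and its conclusion is asserted for
large $n$. Error terms are uniform over the vertices.

An event holds \emph{with overwhelming probability} (wop) if it fails with
probability $n^{-\omega(1)}$. Since $m$ is a most likely value of
$\Bin(N,m/N)$, every set $\mathcal B$ of graphs satisfies
\begin{equation}\label{eq:transfer}
\Pr(G_m\in\mathcal B)\le(N+1)\Pr\bigl(G(n,m/N)\in\mathcal B\bigr).
\end{equation}
Thus a property that holds wop in $G(n,m/N)$, uniformly over a range of
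$m$, holds whp for all $G_m$ in that range at once.

By the \emph{Chernoff bound} we mean the following. If $Y$ is a sum of
independent variables with values in $[0,M]$ and $\E Y\le\mu$, then
$\Pr(|Y-\E Y|\ge\xi\mu)\le2e^{-\xi^2\mu/(3M)}$ for $0<\xi\le1$.

\begin{lemma}\label{lem:lower}
Every graph $G$ with $n\ge2$ vertices satisfies $\pn(G)\ge f(G)$.
\end{lemma}
\begin{proof}
Only the first term needs an argument. In a path decomposition, the number
of paths ending at $v$ has the parity of $d_G(v)$. Let $C$ be a cycle with
$i\le1$ branch vertices. At least $2-i$ of its vertices of degree two are
ends of paths, since otherwise a single path would contain all of $C$. Each
such vertex is an end of two paths and lies on no other cycle. Hence there
are at least $\odd(G)+4c_0(G)+2c_1(G)$ ends.
\end{proof}

\begin{lemma}[Local lemma]\label{lem:lll}
Consider finitely many events, each determined by a nonempty set of at most
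$k$ variables from an independent family. Suppose that, for each variable,
the probabilities of the events using it sum to at most $1/(4k)$. Then with
positive probability none of the events occurs.
\end{lemma}
\begin{proof}
Apply the general local lemma~\cite[Lemma~5.1.1]{AS} with
$x_{\mathcal E}=2\Pr(\mathcal E)$. The weights of the events sharing a
variable with a given event sum to at most $1/2$, so the product of the
corresponding factors $1-x_{\mathcal E}$ is at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $G$ be $(d,\eta)$-pseudorandom with $\eta\le1$, and let
$\log^2n\le r\le d$. Form $R$ by keeping each edge of $G$ independently
with probability $r/d$. Then wop $R$ is
$(r,\eta+\log^{-1/4}n)$-pseudorandom.
\end{lemma}
\begin{proof}
Put $\xi=\log^{-1/4}n$, so that $\xi^2r\ge\log^{3/2}n$. By the Chernoff
bound, wop each degree of $R$ is within $\xi r$ of its mean. The matrix
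$A_R-(r/d)A_G$ is a sum of independent symmetric matrices of mean zero and
norm at most one, one for each edge of $G$. The sum of their expected
squares is diagonal with entries at most $2r$. By the matrix Bernstein
inequality~\cite[Theorem~1.4]{Tropp}, $\|A_R-(r/d)A_G\|\ge\xi r$ with
probability at most $2ne^{-\xi^2r/5}$. The triangle inequality finishes
the proof.
\end{proof}

\begin{lemma}\label{lem:random}
Let $G\sim G(n,p)$ and fix $\varepsilon>0$. Each of the following holds
wop, uniformly in $p$.
\begin{enumerate}
\item[\rm(i)] If $np\ge\log^2n$, then $G$ is
$(np,2\log^{-1/4}n)$-pseudorandom.
\item[\rm(ii)] If $p\le1/2$, then
$\odd(G)\ge(1-e^{-p(n-1)}-\varepsilon)n/2$.
\item[\rm(iii)] If $1/4\le p\le1-1/n$, then no number is the degree of more
than $2n/5$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Lemma~\ref{lem:sample} for $K_n$, which is
$(n,1/n)$-pseudorandom. For the other parts, split the vertices into a
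fixed number of nearly equal blocks. Given the edges inside a block $B$,
the degrees of its vertices are independent, and each is a constant plus a
$\Bin(n-|B|,p)$ variable.

For (ii), take two blocks. Each degree in $B$ is odd with conditional
probability at least $(1-(1-2p)^{n-|B|})/2\ge(1-e^{-p(n-1)})/2$, and the
Chernoff bound applies.

For (iii), take $100$ blocks. We claim that for large $n$ every point
probability of $\Bin(n-|B|,1-p)$ is at most $0.38$. It suffices to check
this along subsequences on which $n(1-p)$ has a limit in $[1,\infty]$. If
the limit is infinite, the largest point probability tends to zero.
Otherwise the distribution converges in total variation to a Poisson
distribution with mean at least $0.99$. Adding an independent variable
cannot increase the largest point probability, so that of the limit is at
most $e^{-0.99}<0.38$. Now apply the Chernoff bound to each block and each
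possible degree.
\end{proof}

Let $\rho_i(u,v)$ denote the probability that the simple random walk on a
graph $R$, started at $u$, is at $v$ after $i$ steps. The next estimate is
standard; compare~\cite[Section~3]{LY}.

\begin{lemma}\label{lem:mix}
If $R$ is $(r,1/10)$-pseudorandom and $i\ge\log_2(n/r)+5$, then
$1/(2n)\le\rho_i(u,v)\le2/n$ for all $u,v$.
\end{lemma}
\begin{proof}
Let $\dd$ be the diagonal matrix of degrees and
$S=\dd^{-1/2}A_R\dd^{-1/2}$. Since $S$ is within $1/9$ of a matrix of rank
one, all but one of its eigenvalues have absolute value at most $1/2$. The
exception is the eigenvalue $1$, whose projection $\Pi$ has entries
$\sqrt{d_R(u)d_R(v)}/(2e(R))$. Every column of $S$ has squared length at
most $1/\delta(R)$. Hence the entries of $S^i-\Pi=S(S^{i-2}-\Pi)S$ have
absolute value at most $2^{2-i}/\delta(R)$. As
$\rho_i(u,v)=\sqrt{d_R(v)/d_R(u)}\,(S^i)_{uv}$, we get
\[
\left|\rho_i(u,v)-\frac{d_R(v)}{2e(R)}\right|\le\frac{5}{2^ir}\le\frac5{32n}.
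\]
Finally, $d_R(v)/(2e(R))$ lies between $9/(11n)$ and $11/(9n)$.
\end{proof}

We need one result from~\cite{LY}. It is the combination of Lemmas~2.1
and~3.2 there.

\begin{lemma}[Lin--Yang~\cite{LY}]\label{lem:LY}
Fix $c>0$. Let $H$ be $(r,o(1))$-pseudorandom, where $\log n=o(r)$ and
$r^3=o(n)$. If $\Delta_2(H)=o(r)$ and $\odd(H)\ge cn$, then
$\pn(H)=\odd(H)/2$.
\end{lemma}

\section{Pairing edges in sparse graphs}\label{sec:sparse}

For a nonisolated vertex $v$ of $G$, let $q_v$ be the largest odd integer
not exceeding $d_G(v)$. Suppose that the edges at $v$ are split uniformly
at random into pairs, with one left over if $d_G(v)$ is odd. Then two given
edges form a pair with probability $1/q_v$. For a path $P$, let $w(P)$ be
the product of $1/q_v$ over its internal vertices. In this section, branch
vertices of a subgraph always mean branch vertices of $G$.

\begin{lemma}\label{lem:sparse}
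Let $g\ge1$ and $T\ge3$ be integers, and let $G$ be a graph with maximum
degree $\Delta$. Suppose that
\begin{enumerate}
\item[\rm(a)] every connected subgraph with at most $10g$ branch vertices
contains at most one cycle;
\item[\rm(b)] the sum of $w(P)$ over all paths of length $T$ is at most
$1/(20T)$;
\item[\rm(c)] $2^g\ge24\Delta^2T^3$.
\end{enumerate}
Then $\pn(G)=\odd(G)/2+2c_0(G)+c_1(G)$.
\end{lemma}
\begin{proof}
Call a cycle \emph{light} if it has at most $2g+1$ branch vertices. By (a),
light cycles are pairwise vertex-disjoint. On each of them choose two
\emph{special} vertices, as many of the two as possible being branch
vertices. Exactly $2c_0(G)+c_1(G)$ special vertices have degree two.

We pair edges independently at each vertex. At a vertex that is not
special, use the uniform pairing described above. At a special branch
vertex, use it conditioned on not pairing the two edges of the light cycle.
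At a special vertex of degree two, leave both edges unpaired. A branch
vertex $v$ has $q_v\ge3$, so at a special branch vertex a given pair occurs
with probability at most $1/(q_v-1)\le3/(2q_v)$. In particular, at every
branch vertex each pair has probability at most $1/2$.

Following paired edges decomposes $G$ into trails. Counting unpaired ends
shows that $\odd(G)/2+2c_0(G)+c_1(G)$ of the trails have ends, and the
others close up. By Lemma~\ref{lem:lower}, it suffices to find an outcome
in which every trail is a path.

A path is \emph{traced} if its two edges are paired at each internal
vertex. Let $\pi(P)$ be the probability that $P$ is traced; this is a
product over the internal vertices. At most one traced path has a given
length and a given directed first edge. Therefore, for every vertex $v$,
\begin{equation}\label{eq:total}
\sum_{P\text{ starts at }v,\ 1\le e(P)\le T}\pi(P)\le\Delta T.
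\end{equation}
Call a path \emph{heavy} if it has at least $g$ internal branch vertices.

\begin{claim}\label{clm:heavy}
Fix vertices $v,z$, and consider heavy paths of length at most $T$ starting
at $v$.
\begin{enumerate}
\item[(i)] The sum of $\pi(P)$ over those ending at $z$ is at most
$2\Delta T2^{-g}$.
\item[(ii)] The sum of $\pi(P)$ over those whose last vertex, and no other,
lies on a light cycle is at most $\Delta T2^{-g}$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:heavy}]
Let $P''$ be the shortest final segment of $P$ with exactly $g$ internal
branch vertices. Let $P'$ be the initial segment of $P$ that ends with the
first edge of $P''$. The internal vertices of $P'$ and of $P''$ partition
those of $P$, so $\pi(P)\le2^{-g}\pi(P')$. By~\eqref{eq:total}, it is enough
to show that a given $P'$ admits at most two choices of $P''$ in (i), and at
most one in (ii). All these choices start at the same vertex.

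A graph with at most one cycle has at most two paths between two given
vertices. So three choices in (i) would form a connected subgraph with two
cycles and at most $3g+2$ branch vertices. Two choices in (ii), together
with the light cycles on which they end, would form a connected subgraph
with at most $6g+3$ branch vertices. This subgraph would contain two
cycles, whether or not the two light cycles coincide. Both conclusions
contradict (a).
\end{proof}

We use three kinds of bad events.
\begin{enumerate}
\item[(B1)] For a cycle $C$ of length at most $T$ that is not light, and a
vertex $z$ of $C$: the two edges of $C$ are paired at every vertex of $C$
other than $z$.
\item[(B2)] For a path $P$ of length at most $T$ whose ends lie on
different light cycles and whose internal vertices lie on no light cycle:
$P$ is traced.
\item[(B3)] For a path $P$ of length $T$ that meets at most one light
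cycle: $P$ is traced.
\end{enumerate}
Suppose that none occurs. A path of length $T$ meeting two light cycles has
a subpath as in (B2), so no path of length $T$ is traced. If some trail is
not a path, its shortest closed segment is a cycle $C$ whose edges are
paired at all but at most one of its vertices. This cycle is not light,
because a light cycle has two special vertices. It has length at most $T$,
since otherwise it contains a traced path of length $T$. Thus an event of
type (B1) occurs, a contradiction. It remains to show that the bad events
can be avoided.

Each bad event is determined by the pairings at no more than $T$ vertices.
Fix a vertex $v$. In an event of type (B1) that uses $v$, the cycle is the
union of two $v$--$z$ paths $P_1,P_2$. Together they have at least $2g$
internal branch vertices, so we may assume that $P_2$ is heavy. The event
has probability at most $\pi(P_1)\pi(P_2)$. We first choose $P_1$, which
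determines $z$, and then choose $P_2$. By~\eqref{eq:total} and
Claim~\ref{clm:heavy}(i), these events have total probability at most
$2\Delta^2T^22^{-g}$.

By (a), a path as in (B2) has at least $10g+1-2(2g+1)\ge2g+1$ internal
branch vertices. If $v$ is internal, then $v$ splits it into two paths, one
of which is as in Claim~\ref{clm:heavy}(ii). So the events of type (B2)
using $v$ have total probability at most $\Delta^2T^22^{-g}$.

A path as in (B3) contains at most two special vertices, so
$\pi(P)\le\frac94w(P)$. By (b) and (c), the probabilities of all bad events
using $v$ sum to at most
\[
3\Delta^2T^22^{-g}+\frac9{80T}\le\frac1{4T}.
\]
Lemma~\ref{lem:lll} now gives the required outcome.
\end{proof}

\begin{lemma}\label{lem:process}
Whp, every $G_m$ with $m\le n\log^8n$ satisfies the hypotheses of
Lemma~\ref{lem:sparse} with $g=\lceil(\log\log n)^2\rceil$ and
$T=\lceil\log^{10}n\rceil$.
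\end{lemma}
\begin{proof}
Put $h=\log^8n$. Give the edges of $K_n$ independent uniform labels in
$[0,1]$, and let $G(p)$ consist of those with label at most $p$. We may
assume that the process adds the edges in order of their labels. Whp
$G(3h/n)$ has at least $nh$ edges and maximum degree at most $4h$. In that
case each $G_m$ under consideration equals $G(p)$ for some $p\le3h/n$, and
(c) holds because $2^g$ grows faster than any power of $\log n$.

To prove (a), cover $[0,3h/n]$ by $O(h)$ intervals $[p_1,p_2]$ of length
$1/(10n)$. Fix one of them and put $x=np_2\le4h$. Suppose that (a) fails
for $G(p)$ with $p\in[p_1,p_2]$, and let $H$ be a minimal subgraph showing
this. Then $H$ consists of three internally disjoint paths with the same
ends, or of two cycles sharing one vertex, or of two disjoint cycles joined
by a path. In each case $H$ is a spanning path with one additional edge at
each end. So there are at most $k^2n^k$ possibilities for $H$ with $k$
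vertices, and each has $k+1$ edges and minimum degree two.

Let $b\le10g$ be the number of branch vertices of $G(p)$ in $H$. Each of
the other $k-b$ vertices has no edge of $G(p)$ apart from its two edges in
$H$. Thus, once $H$ and its branch vertices are specified, the edges of $H$
have labels at most $p_2$, while at least $(k-b)(n-3)/2$ other specified
pairs have labels greater than $p_1$. Since $xe^{-(x-0.1)/2}\le2e^{-0.95}<0.78$,
we have $xe^{-p_1(n-3)/2}\le4/5$ for large $n$. The probability that (a)
fails somewhere in the interval is therefore at most
\begin{align*}
\sum_{b\le10g}\sum_{k\ge b}k^2n^k\binom kb p_2^{k+1}e^{-p_1(k-b)(n-3)/2}
&\le\frac xn\sum_{b\le10g}x^b\sum_{k\ge b}k^2\binom kb(4/5)^{k-b}\\
&\le\frac xn\sum_{b\le10g}x^b(b+1)(b+2)5^{b+3}=n^{-1+o(1)}.
\end{align*}
The second inequality uses $k^2\binom kb\le(b+1)(b+2)\binom{k+2}{b+2}$.
Summing over the intervals proves (a).

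For (b), consider $G(n,p)$ with $np\le3h$. Let $Z_t$ be the sum of $w(P)$
over its paths $P=v_0\dots v_t$, counted in both directions. Fix distinct
vertices $v_0,\dots,v_t$ with $1\le t<T$, and expose all pairs meeting
$\{v_0,\dots,v_{t-1}\}$. This determines whether $P$ is present and, if so,
the value of $w(P)$. Assume that it is present. The number $Y$ of neighbors
of $v_t$ outside $P$ has conditional distribution $\Bin(n-t-1,p)$, and the
extensions of $P$ contribute $w(P)Y/q_{v_t}$ to $Z_{t+1}$.

Since $v_t$ has degree at least $Y+1$, we have $q_{v_t}\ge Y$, and
$q_{v_t}\ge Y+1$ when $Y$ is even. As $p\le1/2$, the variable $Y$ is even
with probability at least $1/2$. By Markov's inequality, $Y\ge12h$ with
probability at most $1/4$. Hence the conditional mean of $Y/q_{v_t}$ is at
most $1-1/(4(12h+1))\le1-1/(50h)$. It follows that
\[
\E Z_T\le n^2\left(1-\frac1{50h}\right)^{T-1}=e^{-\Omega(\log^2n)}.
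\]
By Markov's inequality, (b) holds wop. Now apply~\eqref{eq:transfer},
noting that $nm/N\le3h$ when $m\le nh$.
\end{proof}

\section{Joining paths by random walks}\label{sec:middle}

The next lemma covers an arbitrary graph by paths with prescribed ends. It
borrows edges from a pseudorandom graph whose degrees may be several times
smaller, and this is what allows us to iterate it.

\begin{lemma}\label{lem:cover}
There is an absolute constant $C$ for which the following holds when $n$ is
large. Let $R$ be $(r,1/10)$-pseudorandom with $\log^6n\le r\le n/2$. Let
$F$ be a graph on the same vertex set, edge-disjoint from $R$, with
$\Delta(F)\le8r$. Put $K=\lceil Cr\log^2(n/r)\rceil$, and let
$a_1,b_1,\dots,a_K,b_K$ be distinct vertices. Then $F\cup R$ contains
edge-disjoint paths $Q_1,\dots,Q_K$ that cover $E(F)$, where $Q_j$ has ends
$a_j$ and $b_j$.
\end{lemma}
\begin{proof}
Put $\tau=\lceil\log_2(n/r)\rceil+5$, $L=3\tau$ and $\ell=10^5L^2$. Choose
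$C$ so that $K\ge40\ell r$. Note that $r/\ell^2=\Omega(\log^2n)$.

We first cut $F$ into short paths. As in~\cite{BM}, we start from
Lov\'asz's theorem~\cite{Lov}, which decomposes a graph with all degrees
odd into paths so that each vertex is an end exactly once. Attach a pendant
edge to each vertex of even degree in $F$, apply this theorem, and delete
the pendant edges. This decomposes $F$ into paths, at most two of which end
at any vertex. Independently for each path, choose a uniformly random
residue modulo $\ell$, and cut the path at the internal vertices whose
positions have that residue. We call the resulting paths \emph{pieces};
their lengths are at most $\ell$. A vertex is internal to at most $4r$ of
the original paths, and each is cut there with probability $1/\ell$. By the
Chernoff bound, we may fix an outcome in which every vertex is an end of at
most $10r/\ell+2$ pieces.

Next we color the pieces one at a time with colors $1,\dots,K$. Color $j$
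is available for a piece if the piece avoids $a_j$, $b_j$ and all earlier
pieces of color $j$. Each vertex lies in at most $8r$ pieces, so at least
$K-(\ell+1)(8r+1)\ge20\ell r$ colors are available. Choose one uniformly at
random. Let $X_j$ consist of $a_j$, $b_j$ and the vertices of all pieces of
color $j$.

Fix a vertex $z$ and a color $j$. The sum of $d_R(z,V(P))$ over all pieces
$P$ is at most $2r\cdot8r$. Whatever the earlier choices, a piece receives
color $j$ with probability at most $1/(20\ell r)$. Hence $d_R(z,X_j)-2$ is
stochastically dominated by a sum of independent variables in $[0,\ell+1]$
with mean at most $0.8r/\ell$. By the Chernoff bound, we may fix a coloring
with $d_R(z,X_j)\le r/\ell$ for all $z$ and $j$. Considering the last step
of the random walk on $R$, we obtain
\begin{equation}\label{eq:spread}
\sum_{x\in X_j}\rho_i(u,x)\le\frac2\ell\qquad\text{for all $u$, $j$ and $i\ge1$.}
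\end{equation}

Order and direct the pieces of each color $j$. To join them into an
$a_j$--$b_j$ path, we must connect $a_j$ to the start of the first piece,
the end of each piece to the start of the next, and the end of the last
piece to $b_j$. If there is no piece of color $j$, we must connect $a_j$ to
$b_j$. Call these pairs of vertices the \emph{gaps} of color $j$. Each gap
consists of two distinct vertices of $X_j$. A vertex belongs to at most one
gap of each color, and to at most $11r/\ell$ gaps in all.

A \emph{link} for a gap $(x,y)$ of color $j$ is an $x$--$y$ path of length
$L$ in $R$ with no internal vertex in $X_j$. The \emph{weight} of a walk
$v_0\dots v_k$ in $R$ is $\prod_{i<k}1/d_R(v_i)$. The walks of length $k$
from $u$ to $v$ have total weight $\rho_k(u,v)$, and reversing a walk
changes its weight by a factor of at most two.

\begin{claim}\label{clm:links}
The links for any gap have total weight at least $1/(4n)$.
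\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:links}]
Let $(x,y)$ be a gap of color $j$. By Lemma~\ref{lem:mix}, the walks
$x=v_0,\dots,v_L=y$ have total weight at least $1/(2n)$. For
$1\le i\le L/2$, those with $v_i\in X_j$ have total weight at most
$(2/\ell)(2/n)$, by~\eqref{eq:spread} and Lemma~\ref{lem:mix}. For
$L/2<i<L$, reversal gives twice this bound.

Now fix $i<i'$ and consider the walks with $v_i=v_{i'}$. If $i'\le L-\tau$,
then step $i'$ goes to a prescribed vertex, and at least $\tau$ steps
follow it. So the total weight is at most $(2/r)(2/n)$. If $i\ge\tau$,
reversal gives twice this bound. In the remaining case $i'-i>\tau$. The
walk then splits into a closed walk of length $i'-i$ and an $x$--$y$ walk.
Since $x\ne y$, the total weight is at most
$(2/n)\rho_{L-i'+i}(x,y)\le(2/n)(2/r)$.

The walks that are not links thus have total weight at most
$8L/(\ell n)+8L^2/(rn)\le1/(4n)$.
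\end{proof}

Independently for each gap, choose a link with probability proportional to
its weight. By Claim~\ref{clm:links}, the probability of a link is at most
$8n$ times its weight, in whichever direction it is read. Let $x$ be either
vertex of a gap. For $1\le i\le L/2$, the chosen link has $u$ at position
$i$ from $x$ with probability at most
\[
8n\,\rho_i(x,u)\cdot\frac2n\le32\rho_i(u,x).
\]
For $0\le i\le(L-1)/2$, it has $u,u'$ at positions $i,i+1$ from $x$ with
probability at most
\[
8n\,\rho_i(x,u)\cdot\frac2r\cdot\frac2n\le\frac{64}r\rho_i(u,x).
\]
Every internal vertex and every edge of a link occurs in one of these
positions. Sum the first bound using~\eqref{eq:spread}. The expected number
of chosen links of color $j$ having $u$ as an internal vertex is at most
$32L/\ell$. Sum the second bound using $\sum_x\rho_i(u,x)=1$. The expected
number of chosen links containing a given edge is at most
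$(L+1)(64/r)(11r/\ell)\le1408L/\ell$.

Two links \emph{conflict} if they share an edge, or if they have the same
color and share an internal vertex. For each two gaps, let the bad event be
that their links conflict. Conditioning on the link of one gap, we see that
the bad events involving that gap have total probability at most
$1440L^2/\ell<1/8$. By Lemma~\ref{lem:lll} with $k=2$, the links can be
chosen without conflicts. The pieces and links of color $j$ then form the
path $Q_j$.
\end{proof}

\begin{lemma}\label{lem:middle}
Fix $c>0$. If $G$ is $(d,o(1))$-pseudorandom with $\log^8n\le d=o(n)$ and
$\odd(G)\ge cn$, then $\pn(G)=\odd(G)/2$.
\end{lemma}
\begin{proof}
Put $r=\log^7n$ and $r_i=d/4^i$, and let $s$ be the largest integer with
$r_s\ge\log^6n$. Independently assign each edge of $G$ to $H$ with
probability $r/d$, to $R_i$ with probability $4^{-i}$ for $1\le i\le s$,
and to $F_0$ otherwise. The expected number of common neighbors of two
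vertices in $H$ is at most $2r^2/d\le2\log^6n$. By Lemma~\ref{lem:sample}
and the Chernoff bound, we may fix an outcome in which $H$ is
$(r,o(1))$-pseudorandom, $\Delta_2(H)\le4\log^6n$, and each $R_i$ is
$(r_i,1/10)$-pseudorandom.

Let $K_i=\lceil Cr_i\log^2(n/r_i)\rceil$. Then
\[
K:=\sum_{i=1}^sK_i=O\bigl(\log n+d\log^2(n/d)\bigr)=o(n),
\]
so we can choose $K$ disjoint pairs of vertices in $D(G)$. For
$i=1,\dots,s$ in turn, apply Lemma~\ref{lem:cover} to $F_{i-1}$ and $R_i$
with $K_i$ unused pairs. Let $F_i$ consist of the edges of $R_i$ that are
not on the resulting paths. Each application is valid because
$\Delta(F_{i-1})\le2r_{i-1}=8r_i$.

We have removed $K$ paths with distinct ends in $D(G)$, and the remaining
graph is $H'=H\cup F_s$. Hence $\odd(H')=\odd(G)-2K\ge cn/2$. Since
$\|A_{F_s}\|\le\Delta(F_s)\le8\log^6n=o(r)$, the graph $H'$ is
$(r,o(1))$-pseudorandom. Also
$\Delta_2(H')\le\Delta_2(H)+2\Delta(F_s)=o(r)$. By Lemma~\ref{lem:LY},
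$H'$ decomposes into $\odd(G)/2-K$ paths, which completes the
decomposition of $G$.
\end{proof}

\section{Prescribing ends in dense graphs}\label{sec:dense}

As in~\cite{GKO}, a graph or digraph is
\emph{lower-$(\alpha,\varepsilon)$-regular} if there are at least
$(\alpha-\varepsilon)|S||T|$ edges from $S$ to $T$ whenever $S,T$ are
disjoint sets of at least $\varepsilon n$ vertices. We call it
\emph{uniformly dense} if, for some constant $\alpha>0$, it is
lower-$(\alpha,o(1))$-regular and all degrees are at least $\alpha n$. For
a digraph, the degree condition applies to both indegrees and outdegrees.
Digraphs may contain two opposite edges between a pair of vertices.

A $(d,o(1))$-pseudorandom graph with $d=\Omega(n)$ is uniformly dense,
because the norm bound gives at least $(d/n)|S||T|-o(d)\sqrt{|S||T|}$ edges
between $S$ and $T$. Uniform density is preserved when we add edges, add a
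vertex with linear degrees, delete a subgraph of maximum degree $o(n)$, or
pass to an induced subgraph of minimum degree $\Omega(n)$;
see~\cite[Proposition~3.1]{GKO}. By the Chernoff bound, it is preserved whp
when each edge is kept independently with a fixed positive probability.

\begin{lemma}[\cite{GKO,KO}]\label{lem:tools}
The following hold for large $n$.
\begin{enumerate}
\item[\rm(i)] Any two vertices of a uniformly dense graph are the ends of a
Hamilton path.
\item[\rm(ii)] An even, uniformly dense graph has a uniformly dense
orientation in which each vertex has equal indegree and outdegree.
\item[\rm(iii)] A uniformly dense digraph in which all indegrees and
outdegrees are equal decomposes into Hamilton cycles.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are Lemmas~3.3 and~3.12 of~\cite{GKO}. Part (iii) is the
theorem of K\"uhn and Osthus~\cite{KO} on robust outexpanders, in the form
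given by Theorem~3.8 and Proposition~3.10 of~\cite{GKO}.

In the next lemma, $t(v)$ is the number of paths that will end at $v$. The
proof follows the method of~\cite{GKO}.

\begin{lemma}\label{lem:ends}
Let $G$ be uniformly dense, and let $t:V(G)\to\{0,1,2\}$ have sum $2k$.
Suppose that $\sigma(v):=2k-d_G(v)-t(v)$ is nonnegative, even and $o(n)$
for every $v$. Then $G$ decomposes into $k$ paths.
\end{lemma}
\begin{proof}
We have $2k\ge\delta(G)$, so $t$ is positive at $\Omega(n)$ vertices. A
random choice gives a partition $V(G)=S_1\cup S_2$ in which each part
contains $\Omega(n)$ of these vertices and $\Omega(n)$ neighbors of every
vertex.

While $\sigma$ is not identically zero, perform the following round. Let
$Z=\{v:\sigma(v)=0\}$. For $i=1,2$ in turn, choose distinct $x,y\in S_i$
with $t(x),t(y)>0$, delete the edges of a Hamilton $x$--$y$ path of
$G[S_i\cup Z]$, and decrease each of $t(x)$, $t(y)$ and $k$ by one. A round
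decreases $2k$ by four. It decreases $d_G(v)+t(v)$ by four on $Z$ and by
two elsewhere. So $\sigma$ stays zero on $Z$ and drops by two elsewhere,
and there are only $o(n)$ rounds. Consequently the vertices $x,y$ can
always be chosen, the graphs $G[S_i\cup Z]$ remain uniformly dense, and
Lemma~\ref{lem:tools}(i) supplies the paths.

We may therefore assume that $d_G(v)+t(v)=2k$ for all $v$. In particular,
$D(G)=\{v:t(v)=1\}$. Take a Hamilton cycle of $G$. The vertices of $D(G)$
divide it into segments, and alternate segments form a subgraph $Q$ with
$D(Q)=D(G)$; take $Q$ empty if $G$ is even. Orient $G-Q$ by
Lemma~\ref{lem:tools}(ii).

Add a new vertex $z$ joined to all vertices of $D(G)$. The new edges
together with $Q$ form an even graph, which we orient so that indegrees
equal outdegrees. Finally, add both directed edges $zv$ and $vz$ for every
$v$ with $t(v)=2$. In the resulting digraph every indegree and outdegree is
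$k$, and the digraph is uniformly dense. By Lemma~\ref{lem:tools}(iii) it
decomposes into $k$ Hamilton cycles. Deleting $z$ gives the $k$ paths.
\end{proof}

When $t$ must take larger values, we first remove Hamilton paths greedily,
keeping the degrees above $n/2$. Dragani\'c and
Krivelevich~\cite[Section~5]{DK} use a similar reduction for Hamilton
covers of nearly complete random graphs.

\begin{lemma}\label{lem:dense}
Let $G$ be uniformly dense with $\Delta(G)-\delta(G)=o(n)$.
\begin{enumerate}
\item[\rm(i)] If $\odd(G)\ge\Delta(G)$, then $\pn(G)=\odd(G)/2$.
\item[\rm(ii)] Suppose that $\odd(G)<\Delta(G)$, and put
$k=\max\{\lceil\Delta(G)/2\rceil,\lceil e(G)/(n-1)\rceil\}$. If at most
$2n/5$ vertices have degree $2k$, then $\pn(G)=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lower}, only the upper bounds need proof.

For (i), put $k=\lceil\Delta(G)/2\rceil$. As $\odd(G)$ is even, we can
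choose $W\subseteq D(G)$ with $|W|=2k$ and split $D(G)\setminus W$ into a
set $M$ of disjoint pairs. Let $G'$ have edge set $E(G)\triangle M$, and
let $t$ be the indicator function of $W$. Then $d_{G'}(v)+t(v)$ is even and
lies between $\delta(G)-1$ and $2k$. By Lemma~\ref{lem:ends}, $G'$
decomposes into $k$ paths. Delete the edges of $M\setminus E(G)$ from these
paths, and take each edge of $M\cap E(G)$ as a new path. This decomposes
$G$ into at most $k+|M|=\odd(G)/2$ paths.

For (ii), we have $e(G)/(n-1)\le(\Delta(G)+1)/2$, so $2k\le\Delta(G)+2$.
Hence $0\le2k-d_G(v)=o(n)$ for all $v$. Moreover,
\begin{equation}\label{eq:deficit}
\sum_v\bigl(2k-d_G(v)\bigr)=2kn-2e(G)\ge2k.
\end{equation}
Start with $t$ equal to the indicator function of $D(G)$. While
$\sum_vt(v)<2k$, add two to $t(v)$ at some vertex with $d_G(v)+t(v)<2k$,
giving priority to vertices with $t(v)=0$. Such a vertex exists
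by~\eqref{eq:deficit}. At the end $t$ has sum $2k$, and
$\sigma(v)=2k-d_G(v)-t(v)$ is nonnegative, even and $o(n)$. If $t\le2$
everywhere, apply Lemma~\ref{lem:ends}. Otherwise, by the priority rule,
$t$ is positive at every vertex of degree less than $2k$. So its support
has size at least $3n/5$.

Keeping each edge with probability $1/20$, choose a uniformly dense
spanning subgraph $R$ of $G$ with $\Delta(R)\le n/19$. While some vertex
$x$ has $t(x)\ge3$, choose $y\ne x$ with $t(y)$ as large as possible.
Delete from $G$ the edges of a Hamilton $x$--$y$ path of $G-R$, and
decrease each of $t(x)$, $t(y)$ and $k$ by one. This leaves $\sigma$
unchanged.

We check that the required paths exist. A step shrinks the support of $t$
only if $t(y)=1$. In that case $x$ is the only vertex with $t\ge2$, and
every later step decreases $t(x)$. Since $t(x)=o(n)$, the support loses
only $o(n)$ vertices in total. So $2k=\sum_vt(v)\ge3n/5-o(n)$ throughout,
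and
\[
d_{G-R}(v)\ge2k-t(v)-\sigma(v)-\frac n{19}
\ge\left(\frac35-\frac1{19}-o(1)\right)n\ge\frac{n+1}2.
\]
By Ore's theorem~\cite{Ore}, any two vertices in a graph of minimum degree
at least $(n+1)/2$ are the ends of a Hamilton path.

When the procedure stops, $t\le2$ everywhere. The remaining graph contains
$R$ and is therefore uniformly dense. Lemma~\ref{lem:ends} supplies the
remaining paths.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
A sequence of counterexamples would have a subsequence with $d=o(n)$ or
with $d=\Omega(n)$. The first case contradicts Lemma~\ref{lem:middle}, and
the second contradicts Lemma~\ref{lem:dense}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sparse} and~\ref{lem:process}, whp
$\pn(G_m)\le f(G_m)$ for all $m\le n\log^8n$. By Lemma~\ref{lem:random}
and~\eqref{eq:transfer}, whp the following hold for all $m>n\log^8n$.
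\begin{enumerate}
\item[(P1)] $G_m$ is $(d,2\log^{-1/4}n)$-pseudorandom, where
$d=nm/N\ge\log^8n$.
\item[(P2)] If $m\le N/4$, then $\odd(G_m)\ge n/3$.
\item[(P3)] If $N/4<m\le N-(n-1)/2$, then no number is the degree of more
than $2n/5$ vertices of $G_m$.
\end{enumerate}
We show that, for large $n$, these properties imply $\pn(G_m)\le f(G_m)$.
Their error terms do not depend on $m$, so it suffices to treat an
arbitrary sequence $m=m(n)>n\log^8n$. Write $G=G_m$.

If $m\le N/4$, then $\Delta(G)\le(1/4+o(1))n\le\odd(G)$ by (P1) and (P2).
Theorem~\ref{thm:pseudo} gives $\pn(G)=\odd(G)/2\le f(G)$.

If $m>N/4$, then by (P1) the graph $G$ is uniformly dense and
$\Delta(G)-\delta(G)=o(n)$. When $\odd(G)\ge\Delta(G)$, apply
Lemma~\ref{lem:dense}(i). Otherwise define $k$ as in
Lemma~\ref{lem:dense}(ii). If $m\le N-(n-1)/2$, the hypothesis of that
lemma follows from (P3). If $m>N-(n-1)/2$, then $m/(n-1)>(n-1)/2$, so
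$2k\ge n$ and no vertex has degree $2k$. In both cases
$\pn(G)=k\le f(G)$.

Lemma~\ref{lem:lower} gives the reverse inequality for every $m$. The
statement about $G(n,p)$ follows because this graph is distributed as
$G_m$ with $m\sim\Bin(N,p)$ independent of the process.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Recall that $\lceil e(G)/(n-1)\rceil\le\Delta(G)/2+1$. In both parts,
Lemma~\ref{lem:random}(ii) and the Chernoff bound give
$\odd(G)\ge\Delta(G)+2$ whp. By Theorem~\ref{thm:main}, whp
\[
\pn(G)-\odd(G)/2=2c_0(G)+c_1(G).
\]
Put $y=np\,e^{-p(n-3)/2}$, which is at most $4/5$ for large $n$. Counting
missing edges as in Lemma~\ref{lem:process}, the expected number of cycles
of length $k$ with at most one branch vertex is at most $np\,y^{k-1}$. If
$np\to\infty$, the sum of these bounds over $k\ge3$ tends to zero. This
proves (i).

Now let $np\to a$. For fixed $k$, the expected numbers of $k$-cycles with
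no branch vertex and with one branch vertex tend to
\[
\frac{a^k}{2k}e^{-ak}\qquad\text{and}\qquad
\frac{a^k}{2}e^{-a(k-1)}(1-e^{-a}),
\]
respectively. Consider a joint factorial moment of finitely many of these
counts. Tuples of cycles that are not vertex-disjoint contribute $O(1/n)$,
since their union has more edges than vertices. For disjoint cycles, the
conditions concern disjoint sets of pairs, apart from the $O(1)$ pairs
between the cycles, which are all absent with probability $1-O(1/n)$.
Hence the moment tends to the corresponding product of the limiting means.
By the method of moments~\cite[Section~6.1]{JLR}, the counts converge
jointly to independent Poisson variables. The bound $np\,y^{k-1}$ shows
that cycles of length greater than $k_0$ are negligible as
$k_0\to\infty$, uniformly in $n$. Summing over $k$ proves (ii).
\end{proof}

\end{document}
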